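\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\J{\mathrm{J}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\X{\mathcal{X}}
\def\Sp{\mathcal{S}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\bt{\mathbf{t}}
\def\ev{\mathrm{ev}}
\def\d{\mathrm{d}}

\begin{document}

\title[Pentagram-type maps on twisted and closed polyhedra]{Complete integrability of pentagram-type maps on twisted and closed polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
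We prove that the pentagram-type maps on twisted polyhedra are completely integrable, for progressions of any length, any period lattice and any ambient dimension. The Sklyanin bracket has rank twice the genus of the spectral curve, the spectral invariants form a complete commuting family, and a power of the map is a translation on Jacobians. We then treat closed polyhedra, that is, polyhedral tori. Regular closed $(N,M)$-hedra in $\PP^d$ with $N,M\ge d+1$ form an irreducible variety on which the map is again linearized on Jacobians. For rectangular periods we construct an invariant Poisson bracket on this variety and prove Liouville integrability. This covers the discrete Laplace transformation of tori with planar quadrilateral faces.
\end{abstract}
\maketitle

\section{Introduction}

Schwartz's pentagram map \cite{Sch} replaces a planar polygon by the polygon cut out by its shortest diagonals. It is completely integrable on twisted polygons \cite{OST1}. The more delicate case of closed polygons was settled in \cite{OST2,Sol}. Izosimov \cite{Izo} interpreted this map and many of its generalizations as refactorizations of difference operators, and asked whether the analogous maps on polyhedra are integrable.

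Wang \cite{W} took up this question. The main example there is Doliwa's discrete Laplace transformation \cite{Dol} of twisted conjugate nets in $\mathbb{RP}^3$. The nets are encoded by partial difference operators with marked points on the spectral curve, and the map is given a Lax representation, an invariant Sklyanin bracket and commuting invariants. The rank of the bracket and the number of independent invariants are not determined in \cite{W}, so complete integrability does not follow. Moreover, the monodromies are assumed to have simple spectrum, which excludes closed polyhedra. In this paper we address both points for the whole family of maps.

Fix integers $p\ge q\ge1$, $d\ge p+q$, $N\ge1$, $M\ge2$ and $s$, and put
\begin{equation}\label{eq:J}
\begin{gathered}
\J_+=\{(0,0),\dots,(0,p)\},\qquad \J_-=\{(1,0),\dots,(1,q)\},\\
\J=\J_+\cup\J_-,\qquad \Lambda=\Z(N,s)+\Z(0,M).
\end{gathered}
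\end{equation}
This is a normal form for a pair of progressions and a period lattice (Remark \ref{rem:normal}). The pentagram-type map $\Phi$ sends a $\J$-corrugated polyhedron $v:\Z^2\to\PP^d$ to
\begin{equation}\label{eq:map}
\tilde v_u=\operatorname{span}(v_{u+e}\mid e\in\J_+)\cap\operatorname{span}(v_{u+e}\mid e\in\J_-).
\end{equation}
The Laplace transformation of $(N,M)$-hedra is the case $p=q=1$, $s=0$. Set
\begin{equation}\label{eq:g}
\begin{gathered}
r=N(p-q),\qquad m_0=\gcd(M,s),\qquad m_\infty=\gcd(M,s+r),\\
b=N(p+q)+m_0+m_\infty,\qquad g=\tfrac12\big(NM(p+q)-b\big)+1,
\end{gathered}
\end{equation}
and $m=\operatorname{lcm}(N,m_\infty)$. Our first result linearizes the dynamics.

\begin{theorem}\label{thm:A}
The space $\mathcal P$ of generic twisted $\J$-corrugated polyhedra in $\PP^d$, modulo projective transformations, has dimension $NM(p+q)+d$. It is birational to a family of Jacobians of spectral curves of genus $g$. The map $\Phi$ acts by the explicit formula \eqref{eq:shift}, and $\Phi^m$ is a translation on each Jacobian.
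\end{theorem}

A birational map of an irreducible variety $X$ is \emph{Liouville integrable} if it preserves a rational Poisson bracket of generic rank $2\gamma$ and has $\dim X-\gamma$ independent rational first integrals in involution.

\begin{theorem}\label{thm:B}
The map $\Phi$ is Liouville integrable for the Sklyanin bracket on gauge classes of periodic partial difference operators supported in $\J$. It is also Liouville integrable for a lift of this bracket to $\mathcal P$. Both brackets have rank $2g$.
\end{theorem}

Our main result concerns closed polyhedra. We call such a polyhedron regular if it satisfies two explicit open conditions: its rows span $\PP^d$, and its strips have distinct multipliers different from $1$ (Definition \ref{def:reg}).

\begin{theorem}\label{thm:C}
Regular closed $\J$-corrugated polyhedra in $\PP^d$ exist if and only if $N,M\ge d+1$. In this range, let $\mathcal C$ be the space of their projective equivalence classes.
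\begin{enumerate}
\item $\mathcal C$ is irreducible, of dimension $NM(p+q)+1-(d+1)^2$.
\item $\mathcal C$ is birational to a family of Jacobians of curves of genus $g-\frac12d(d+1)$, and $\Phi^m$ is a translation on each Jacobian.
\item If $s=0$, then $\Phi$ is Liouville integrable on $\mathcal C$, for a Poisson bracket of rank $2g-d(d+1)$.
\end{enumerate}
\end{theorem}

For example, regular $N\times M$ tori in $\PP^3$ with planar quadrilateral faces depend on $2NM-15$ moduli when $N,M\ge4$. On them the Laplace transformation has $NM+N+M-10$ independent commuting integrals, and its invariant tori have dimension $(N-1)(M-1)-6$.

Let us compare these results with earlier work. For $p=q=1$, Theorems \ref{thm:A} and \ref{thm:B} are essentially known at the level of operators. Krichever \cite{Kr} solved the inverse spectral problem, and Oblomkov and Penskoi \cite{OP} identified the Laplace transformation with a shift on the Jacobian. Conjugate nets are also governed by the dimer model \cite{AGPR}, whose integrability is due to Goncharov and Kenyon \cite{GK}. For $p>1$ the operator is no longer a Kasteleyn operator on the torus. Section \ref{sec:op} adapts the construction of \cite{Kr,Fock,GGK} to it, and the rank computation in Section \ref{sec:poisson} is a version of the zig-zag count of \cite{GK,FM}.

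To our knowledge Theorem \ref{thm:C} is new already for the Laplace transformation. Spectral curves of closed configurations on a torus are considered, for another purpose, in \cite{IP}. That closedness produces a multiple point on the spectral curve was found for polygons by Soloviev \cite{Sol}; see also \cite{KS}. In that setting the bracket on twisted polygons does not restrict to closed ones. We therefore use a different bracket, obtained by the standard construction from symmetric powers of a surface \cite{Hur,DM}. We choose a two-form with a pole through the multiple point, which resembles the reductions in \cite{BGMS}. Irreducibility rests on a partial fraction expansion in which the closing conditions become linear.

Section \ref{sec:geo} introduces twisted and closed polyhedra. Section \ref{sec:op} constructs the spectral data and proves Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:poisson} and \ref{sec:closed}. Section \ref{sec:con} lists the cases that remain open.

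\section{Twisted and closed J-corrugated polyhedra}\label{sec:geo}

We work over $\C$; see Remark \ref{rem:real} for real polyhedra. Quotients by groups are understood birationally. Throughout, $k=d+1$, $n=NM$, $\TT=(\C^*)^2$, and $\Delta$ is the convex hull of $\J$.

\begin{definition}
A map $v:\Z^2\to\PP^d$ whose image spans $\PP^d$ is a \emph{$\J$-corrugated polyhedron} if the following holds for every $u$. The points $v_{u+e}$, $e\in\J$, span a subspace of dimension exactly $p+q$, and the linear relation between their lifts has non-zero coefficients at the four corners $e$ of $\Delta$.

The polyhedron is \emph{twisted} if $v_{u+(N,s)}=\phi_1v_u$ and $v_{u+(0,M)}=\phi_2v_u$ for commuting matrices $\phi_1,\phi_2\in\mathrm{GL}_k$. It is \emph{closed} if it is $\Lambda$-periodic.
\end{definition}

The non-degenerate polyhedra of \cite{W} satisfy the corner condition. As in the spectral correspondence of \cite{W}, the monodromies commute as matrices.

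\begin{remark}\label{rem:normal}
Take two progressions in $\Z^2$, each with at least two terms, with common difference $e$ and first terms $c_\pm$. If the differences of their elements generate $\Z^2$, then $c_--c_+$ and $e$ form a basis. In this basis, after a shift of indices and possibly an exchange of $\J_\pm$, the progressions and any finite index lattice take the form \eqref{eq:J}. If the differences generate a proper sublattice, then \eqref{eq:map} does not couple its cosets, and one treats each coset separately. Rank one gives polygons.
\end{remark}

Lift a twisted polyhedron to vectors $V_u\in\C^k$ with monodromies $\phi_1,\phi_2$. The linear relations read $\D V=0$, where
\[
(\D\psi)_u=\sum_{e\in\J}a^e_u\psi_{u+e}
\]
is a $\Lambda$-periodic operator. It is \emph{proper}, meaning that its four corner coefficients vanish nowhere. Write $\psi_i=(\psi_{i,j})_{j\in\Z}$ for the $i$-th column, and let $T$ be the shift in $j$. Then
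\begin{equation}\label{eq:AB}
(\D\psi)_i=A_i\psi_i-B_i\psi_{i+1},
\end{equation}
where $A_i$ and $B_i$ are $M$-periodic difference operators in $T$, supported in $[0,p]$ and $[0,q]$. The strips $i=0,\dots,N-1$ determine $\D$. The map \eqref{eq:map} lifts to
\begin{equation}\label{eq:lift}
\tilde V_i=A_iV_i=B_iV_{i+1}.
\end{equation}

A \emph{gauge transformation} is $\D\mapsto\beta^{-1}\D\alpha$ with $\alpha,\beta$ periodic and nowhere zero. The space $\X$ of gauge classes of proper operators is irreducible, and
\[
\dim\X=n(p+q+2)-(2n-1)=n(p+q)+1.
\]
Rescaling $\phi_1$ and $\phi_2$ induces an action of $\TT$ on $\X$, by conjugation with characters of $\Z^2$. For a closed polyhedron we always use a periodic lift, so its class in $\X$ is well defined.

An $M$-periodic operator $A$ acts on sequences with $\xi_{j+M}=z\xi_j$ by an $M\times M$ matrix $A(z)$. The polynomials $\det A_i(z)$ and $\det B_i(z)$ have degrees $p$ and $q$ and do not vanish at $0$. We call their roots the \emph{multipliers} of the $i$-th strip.

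\begin{definition}\label{def:reg}
A closed $\J$-corrugated polyhedron is \emph{regular} if
\begin{enumerate}
\item[(R1)] the $N(p+q)$ multipliers of the strips $i=0,\dots,N-1$ are distinct and different from $1$;
\item[(R2)] for every $j$, the vertices $v_{0,j},\dots,v_{N-1,j}$ span $\PP^d$.
\end{enumerate}
\end{definition}

\begin{example}
Let $p=q=1$ and $\tilde V_{i,j}=a_jV_{i,j}+c_jV_{i,j+1}$. The root of $\det A_i$ is $\prod_j(-a_j/c_j)$. Up to sign, this is the multi-ratio in which the points $\tilde v_{i,j}$ divide the sides of the $i$-th column. The root of $\det B_i$ is the same quantity for the next column.
\end{example}

Condition (R2) forces $N\ge k$. By (R1) and \eqref{eq:lift}, all vertices lie in the span of one column, so $M\ge k$. This proves that the bounds in Theorem \ref{thm:C} are necessary.

\section{Partial difference operators and spectral data}\label{sec:op}

\subsection{Spectral curves}
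For $\lambda=a(N,s)+c(0,M)\in\Lambda$ put $\chi^\lambda=w^az^c$. Let $P_\D(w,z)$ be the determinant of $\D$ on the $n$-dimensional space of functions with $\psi_{u+\lambda}=\chi^\lambda\psi_u$.

\begin{lemma}\label{lem:newton}
For a proper operator, the Newton polygon of $P_\D$ in the lattice $\Lambda$ is $n\Delta$. Up to sign, its left and right sides carry $\prod_i\det A_i(z)$ and $w^Mz^{-s}\prod_i\det B_i(z)$.
\end{lemma}

\begin{proof}
A term of the determinant is a choice of $e(u)\in\J$ for each $u\in\Z^2/\Lambda$ such that $u\mapsto u+e(u)$ is a permutation. Its monomial is $\chi^\lambda$ with $\lambda=\sum_ue(u)\in n\Delta$. A corner $ne$ is reached only by $e(u)\equiv e$, and its coefficient $\pm\prod_ua^e_u$ is non-zero. The left and right sides are reached exactly when all $e(u)$ lie in $\J_+$, respectively in $\J_-$.
\end{proof}

Label the left, right, bottom and top sides of $\Delta$ by $\rho=+,-,0,\infty$. Their inward normals $\nu_\rho$, their lattice lengths $\ell_\rho$, and the generators $m_\rho$ of $\nu_\rho(\Lambda)$ are
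\[
\begin{array}{c|cccc}
\rho&+&-&0&\infty\\\hline
\nu_\rho(i,j)&i&-i&j&-j-(p-q)i\\
\ell_\rho&p&q&1&1\\
m_\rho&N&N&m_0&m_\infty
\end{array}
\]
Note that $\sum_\rho\ell_\rho\nu_\rho=0$. With respect to $\Lambda$, the polygon $n\Delta$ has area $n(p+q)/2$ and side lengths $\ell_\rho m_\rho$. By Pick's formula it has $b$ boundary points and $g$ interior points.

Let $W_0$ be the space of Laurent polynomials supported in $n\Delta\cap\Lambda$. Let $W_k\subset W_0$ consist of those with multiplicity at least $k$ at $Q=(1,1)$. We treat the two cases $\kappa=0$ and $\kappa=k$ together. Call $P\in W_\kappa$ \emph{admissible} if:
\begin{itemize}
\item $P$ is irreducible with Newton polygon $n\Delta$, and its four side polynomials have simple roots;
\item the left and right side polynomials have no common root and do not vanish at $z=1$;
\item the curve $P=0$ in $\TT$ is smooth, except for an ordinary $k$-fold point at $Q$ when $\kappa=k$.
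\end{itemize}
A general element of $W_0$ is admissible by Bertini's theorem. The space $W_k$ is treated in Lemma \ref{lem:curves}.

Let $\Gamma$ be the smooth projective model of an admissible curve. We use the standard description of curves in toric surfaces \cite{Kh}. The genus of $\Gamma$ is $g_\kappa=g-\kappa(\kappa-1)/2$. Its points at infinity form four reduced divisors $E_\rho$ of degree $\ell_\rho m_\rho$, given by the roots of the side polynomials, and
\begin{equation}\label{eq:div}
\operatorname{div}\chi^\lambda=\sum_\rho\frac{\nu_\rho(\lambda)}{m_\rho}E_\rho .
\end{equation}

\begin{definition}
A \emph{labelling} is a partition of each $E_\rho$ into divisors $E_{\rho,t}$ of degree $\ell_\rho$, indexed by $t\in\Z/m_\rho$. \emph{Spectral data} consist of an admissible curve in $\PP W_\kappa$, a labelling, and a line bundle $\F$ of degree $g_\kappa$ on $\Gamma$. We denote their variety by $\Sp_\kappa$.
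\end{definition}

Thus $\Sp_\kappa$ is a family of Jacobians over a finite cover of an open subset of $\PP W_\kappa$. In particular, $\dim\Sp_0=(g+b-1)+g=\dim\X$.

\subsection{The inverse spectral transform}
Define divisors $Z_\rho(t)$, $t\in\Z$, by $Z_\rho(0)=0$ and $Z_\rho(t+1)=Z_\rho(t)+E_{\rho,t}$. For $\bt=(t_+,t_-,t_0,t_\infty)\in\Z^4$ put
\[
Z(\bt)=\sum_\rho Z_\rho(t_\rho),\qquad |\bt|=\sum_\rho\ell_\rho t_\rho=\deg Z(\bt),\qquad H(\bt)=H^0\big(\Gamma,\F(-Z(\bt))\big).
\]
We regard all $H(\bt)$ as spaces of rational sections of $\F$. Then $H(\bt)\cap H(\bt')=H(\max(\bt,\bt'))$, with the maximum taken componentwise. By \eqref{eq:div}, $H(\bt+\nu(\lambda))=\chi^\lambda H(\bt)$ for $\lambda\in\Lambda$, where $\nu=(\nu_\rho)$.

For any fixed divisor $Z$ and general $\F$, the Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
h^0(\F(-Z))=\max(0,1-\deg Z).
\end{equation}
We use this for finitely many classes $Z$ only. If $|\bt|=0$, it shows that $H(\bt)$ is a line, and that its generator has exactly the order prescribed by $Z(\bt)$ at every point at infinity. Since $|\nu(u)|=0$, we may choose generators
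\[
\psi_u\in H(\nu(u)),\qquad \psi_{u+\lambda}=\chi^\lambda\psi_u .
\]
We call $\psi$ the Baker function of the data.

\begin{proposition}\label{pro:inverse}
General spectral data have the following properties.
\begin{enumerate}
\item There is a proper periodic operator $\D$ with $\D\psi=0$. It is unique up to gauge.
\item $P_\D$ is proportional to $P$, and the gauge class of $\D$ determines the data.
\item The roots of $\det A_i$ and $\det B_i$ are the values of $z$ on $E_{+,i}$ and $E_{-,-i-1}$, respectively.
\item $\tilde\psi_i=A_i\psi_i$ is the Baker function of the data with the same curve and with
\begin{equation}\label{eq:shift}
\begin{gathered}
\tilde\F=\F(E_{\infty,-1}+\dots+E_{\infty,-p}-E_{+,0}),\\
\tilde E_{\rho,t}=E_{\rho,t+\theta_\rho},\qquad \theta=(1,0,0,-p).
\end{gathered}
\end{equation}
\item Fix distinct finite points $Q_1,\dots,Q_k\in\Gamma$, and let $\ev$ be evaluation at these points, in some trivialization of $\F$. For general $\F$, the vectors $V_u=\ev(\psi_u)$ define a twisted $\J$-corrugated polyhedron with operator $\D$.
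\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mathbf h^+=(0,0,0,-p)$ and $\mathbf h^-=(1,-1,0,-p)$. For $e\in\J_\pm$ we have $\nu(e)\ge\mathbf h^\pm$, so $\psi_{u+e}\in H(\nu(u)+\mathbf h^\pm)$. These two spaces have dimensions $p+1$ and $q+1$. The section $\psi_{i,j}$ has strictly smaller order at $E_{0,j}$ than every $\psi_{i,j'}$ with $j'>j$. Hence the $\psi_{u+e}$, $e\in\J_\pm$, are independent and form a basis of $H(\nu(u)+\mathbf h^\pm)$.

Now $\max(\mathbf h^+,\mathbf h^-)=\theta$ and $|\theta|=0$. So the two spaces meet in the line $H(\nu(u)+\theta)$. Expanding its generator $\tilde\psi_u$ in both bases gives
\[
\tilde\psi_i=A_i\psi_i=B_i\psi_{i+1},
\]
and this is the only relation among the $\psi_{u+e}$. Since $\tilde\psi_u$ has exact orders on $E_0$ and $E_\infty$, the first and last coefficients of both expansions are non-zero. This proves (1). It also proves (4), because $Z(\bt+\theta)=Z(\theta)+\tilde Z(\bt)$.

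The polynomial $P_\D$ vanishes on $\Gamma$ and has the same Newton polygon as the irreducible polynomial $P$, so the two are proportional. The corank of a matrix at a point is at most the multiplicity of its determinant there. Hence $\D$ has a one-dimensional kernel at smooth points of the curve, and its gauge class determines the functions $\psi_u/\psi_{0,0}$ up to constants. Their orders at infinity give the labelling.

To recover $\F$ we may assume $g_\kappa\ge1$. Let $\Theta\subset\operatorname{Pic}^{g_\kappa-1}\Gamma$ be the theta divisor. If $\psi_{0,0}$ and $\psi_{0,1}$ have a common finite zero $x$, then $\F(-x)$ lies in $\Theta$ and in its translate by the non-zero class $E_{0,0}-E_{\infty,-1}$. These are distinct irreducible divisors, so such $\F$ form a set of dimension less than $g_\kappa$. For general $\F$, the finite poles of $\psi_{0,1}/\psi_{0,0}$ therefore form the divisor of $\psi_{0,0}$. This proves (2).

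At $x\in E_{+,i}$ the column $\psi_{i+1}$ has order one more than $\psi_i$. So the leading term of $\psi_i$ lies in the kernel of $A_i(z(x))$. This accounts for all $p$ roots of $\det A_i$. The argument for $B_i$ is the same, and (3) follows.

Finally, by \eqref{eq:RR} the map $\ev$ has maximal rank on each space $H(\bt)$ under consideration. In particular $V_u\ne0$. The $\psi_{u+e}$, $e\in\J$, span the space $H(\nu(u)+(0,-1,0,-p))$ of dimension $p+q+1\le k$, on which $\ev$ is injective. The sections $\psi_{0,0},\dots,\psi_{0,k-1}$ span $H(0,0,0,1-k)$, on which $\ev$ is bijective. This gives (5).
\end{proof}

The construction is algebraic in the data. By (2), it gives a map $\Sp_0\dashrightarrow\X$ that is injective on a dense open set. Every component of $\Sp_0$ has the dimension of the irreducible variety $\X$. Hence
\begin{equation}\label{eq:birat}
\Sp_0\ \text{is irreducible, and}\ \Sp_0\dashrightarrow\X\ \text{is birational.}
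\end{equation}
In particular, \eqref{eq:shift} defines $\Phi$ as a birational map of $\X$.

A twisted polyhedron is called \emph{generic} if $\phi_2$ has simple spectrum and $P_\D$ is admissible in $W_0$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We argue as in \cite{W}. In a common eigenbasis of $\phi_1,\phi_2$, the coordinates of $V$ are solutions of $\D\psi=0$ whose multipliers are $k$ distinct points $Q_a$ of the spectral curve. The kernels at these points are lines. So the polyhedron is determined, up to projective equivalence, by the pair $(\D,\sum_aQ_a)$, and this pair is defined up to gauge and the action of $\TT$. By Proposition \ref{pro:inverse}(5), a general pair arises in this way.

Let $\hat{\mathcal P}$ be the variety of such pairs modulo gauge. It is irreducible of dimension $\dim\X+k$, and $\mathcal P$ is birational to $\hat{\mathcal P}/\TT$. The lattice points of a lattice polygon affinely generate the lattice, so $\TT$ acts generically freely on $\PP W_0$. By \eqref{eq:birat}, $\mathcal P$ is therefore birational to a family of Jacobians of genus $g$, and $\dim\mathcal P=n(p+q)+d$.

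By \eqref{eq:lift} and Proposition \ref{pro:inverse}(4), the map $\Phi$ fixes the curve and the points $Q_a$, and acts by \eqref{eq:shift}. After $m$ steps the labelling is restored, and $\F$ has been translated by $\frac{mp}{m_\infty}E_\infty-\frac mNE_+$.
\end{proof}

\section{Liouville integrability for the Sklyanin bracket}\label{sec:poisson}

\subsection{The Lax operator and the bracket}
Put
\[
K_i=B_{i-1}^{-1}A_{i-1}\cdots B_0^{-1}A_0,\qquad L=T^sK_N .
\]
We view these both as rational matrix functions of $z$ and as pseudo-difference operators. Expansion at $z=0$ or $z=\infty$ gives a series in increasing or decreasing powers of $T$. For $K_i$ these series begin with $T^0$ and $T^{i(p-q)}$, respectively.

The Baker function satisfies $L\psi_0=w\psi_0$. For general $z$, the values of $\psi_0$ at the $M$ points over $z$ form an eigenbasis. So the column $\psi_0$ determines $L$, and $\det(L(z)-w)$ equals $P$ up to a factor in $\C(z)$.

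\begin{lemma}\label{lem:unique}
Let $\D,\D'$ be proper operators with the same $L$. Suppose that $\det A_i'$ and $\det B_i'$ have the same roots as $\det A_i$ and $\det B_i$ for each $i$, and that these $N(p+q)$ roots are distinct. Then $\D$ and $\D'$ differ by a gauge transformation with $\alpha=1$ on column $0$.
\end{lemma}

\begin{proof}
The poles in $\C^*$ of $C_i=K_i'K_i^{-1}$ are multipliers of the strips before $i$. Since $K_N'=K_N$, we can also express $C_i$ through the remaining strips, so its poles are multipliers of those strips. Hence $C_i$ has no poles in $\C^*$ and is a difference operator. Its expansions in increasing and in decreasing powers of $T$ both begin with an invertible multiple of $T^0$. So $C_i$ is a nowhere vanishing sequence, and $C_0=C_N=1$.

After a gauge transformation we thus have $B_i'^{-1}A_i'=B_i^{-1}A_i$ for all $i$. Then $B_i'B_i^{-1}=A_i'A_i^{-1}$ has no poles in $\C^*$, and for the same reason it is a nowhere vanishing sequence.
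\end{proof}

We use the following facts from \cite[Section 3]{Izo}; see also \cite[Section 4]{W}. Invertible $M$-periodic pseudo-difference operators form a Poisson--Lie group under the Sklyanin bracket, so multiplication is Poisson and inversion is anti-Poisson. Operators supported in an interval form a Poisson submanifold. Multiplication on either side by $T$ or by a periodic sequence is Poisson, and so is conjugation by a quasi-periodic sequence. The central functions $\operatorname{Tr}T^{Mc}L^a$ commute. On first order operators $e^{x}+e^{y}T$ the non-zero brackets are
\begin{equation}\label{eq:first}
\{x_j,y_j\}=\{y_j,x_{j+1}\}=\tfrac12 .
\end{equation}

Give $A_0,\dots,A_{N-1}$ this bracket and $B_0,\dots,B_{N-1}$ its negative. The product bracket descends to $\X$ and is $\TT$-invariant. For $s=0$ it is the bracket of \cite{W}. The next statement extends the invariance proved there to all $\Lambda$.

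\begin{proposition}\label{pro:inv}
The map $\Phi$ preserves the bracket on $\X$, and the functions on $\PP W_0$ are first integrals in involution.
\end{proposition}

\begin{proof}
Since $\tilde\psi_0=A_0\psi_0$, we have
\[
\tilde L=A_0LA_0^{-1}=A_0T^sB_{N-1}^{-1}A_{N-1}\cdots B_1^{-1}A_1B_0^{-1}.
\]
Both $L$ and this expression contain each $A_i$ and each $B_i^{-1}$ once. So $\D\mapsto L$ and $\D\mapsto\tilde L$ are both Poisson maps. It follows that $\Phi$ preserves the brackets between those functions of $L$ that are invariant under conjugation by periodic sequences. By Lemma \ref{lem:unique}, the conjugacy class of $L$ determines a general point of $\X$ up to finitely many choices. Hence these functions contain a transcendence basis of $\C(\X)$, and $\Phi$ is Poisson.

The curve is determined by the Laurent coefficients of the traces $\operatorname{tr}L(z)^a$, which are the central functions. So functions on $\PP W_0$ are algebraic over a Poisson commutative field, and they commute. They are invariant by Proposition \ref{pro:inverse}(4).
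\end{proof}

\subsection{The rank of the bracket}

\begin{proposition}\label{pro:rank}
The bracket on $\X$ has corank at most $b-1$.
\end{proposition}

\begin{proof}
A general periodic operator is a product of first order ones, since a nowhere vanishing Bloch solution yields a right factor. Factoring all $A_i$ and $B_i$ gives
\[
L=T^sF_h^{\epsilon_h}\cdots F_1^{\epsilon_1},\qquad h=N(p+q),\qquad \epsilon_l=\pm1,\qquad \sum_l\epsilon_l=r .
\]
Give $F_l$ the bracket \eqref{eq:first} multiplied by $\epsilon_l$. The gauge group acts by $F_l^{\epsilon_l}\mapsto e^{u^l}F_l^{\epsilon_l}e^{-u^{l-1}}$, where $u^h_j=u^0_{j-s}$. The quotient is an algebraic torus of dimension $2hM-(hM-1)=\dim\X$. Multiplication maps it to $\X$ by a dominant Poisson map, so the two brackets have the same rank.

In logarithmic coordinates the bracket is constant. Its corank on the quotient is thus the dimension of the space of gauge invariant linear functions $f=\sum_lf_l$ whose Hamiltonian field is a gauge field. Here $f_l=\sum_j(\alpha_jx_j+\beta_jy_j)$ is a function of $F_l$.

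Put $(l',l'')=(l,l-1)$ if $\epsilon_l=1$, and $(l',l'')=(l-1,l)$ otherwise. The gauge field $u$ acts on $F_l$ by
\[
\delta x_j=u^{l'}_j-u^{l''}_j,\qquad \delta y_j=u^{l'}_j-u^{l''}_{j+1}.
\]
So $f$ is invariant exactly when there are sequences $\mu^0,\dots,\mu^h$, with $\mu^h_j=\mu^0_{j-s}$, such that for every $l$
\[
\mu^{l'}_j=\epsilon_l(\alpha_j+\beta_j),\qquad \mu^{l''}_j=\epsilon_l(\alpha_j+\beta_{j-1}).
\]
By \eqref{eq:first},
\begin{equation}\label{eq:ham}
\begin{aligned}
2\{x_j,f\}&=\epsilon_l(\beta_j-\beta_{j-1})=\mu^{l'}_j-\mu^{l''}_j,\\
2\{y_j,f\}&=\epsilon_l(\alpha_{j+1}-\alpha_j)=\mu^{l''}_{j+1}-\mu^{l'}_j.
\end{aligned}
\end{equation}
This field equals the gauge field $u$ if and only if $\xi=u-\mu$ and $\eta=u+\mu$ satisfy $\xi^l_j=\xi^{l-1}_j$ and $\eta^l_j=\eta^{l-1}_{j+\epsilon_l}$.

Going once around, we find that $\xi^0$ has period $s$ and $\eta^0$ has period $s+r$. Both also have period $M$, so the pairs $(u,\mu)$ form a space of dimension $m_0+m_\infty$. Given $\mu$, each $f_l$ is determined up to a multiple of $\sum_j(x_j-y_j)$. Hence the pairs $(f,u)$ form a space of dimension at most $h+m_0+m_\infty=b$. The pairs with $f=0$ and constant $u$ account for one dimension.
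\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $\dim\X=2g+b-1$, so the rank is at least $2g$ by Proposition \ref{pro:rank}. By \eqref{eq:birat} and Proposition \ref{pro:inv}, there are $\dim\PP W_0=\dim\X-g$ independent integrals in involution. This forces the rank to be at most $2g$, and proves the theorem for $\X$.

The map $\hat{\mathcal P}\to\X\times\operatorname{Sym}^k\C^*$, $(\D,\sum Q_a)\mapsto(\D,\sum z(Q_a))$, is dominant and generically finite. Pull back the bracket, taking the second factor to have zero bracket. The result has rank $2g$ and is invariant under $\Phi$ and $\TT$.

By the first equalities in \eqref{eq:ham}, the functions $\sum_jx_j$ and $\sum_jy_j$ are Casimirs on each factor $F_l$. So the ratios of the corner coefficients of $P_\D$ are Casimirs. Two of them have independent $\TT$-weights. A general common level set of these two is a Poisson subvariety of rank $2g$, and it maps dominantly and generically finitely to $\mathcal P$. Thus the bracket on $\mathcal P$ has rank $2g$. The $\TT$-invariant functions of the curve and of $\sum z(Q_a)$ supply $(g+b-1)+k-2=\dim\mathcal P-g$ independent integrals in involution.
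\end{proof}

\section{Closed polyhedra}\label{sec:closed}

Throughout this section $N,M\ge k$.

\subsection{Spectral curves with a multiple point}

\begin{lemma}\label{lem:curves}
The space $W_k$ has codimension $k(k+1)/2$ in $W_0$, and its general element is admissible. Each irreducible component of $\Sp_k$ is closed under arbitrary changes of the labelling of $E_+$.
\end{lemma}

\begin{proof}
Write $P=\sum_{a=0}^Mw^af_a(z)$. The allowed exponents in $f_a$ are the integers in a closed interval of length $Np-ar/M\ge Nq\ge k$. So each $f_a$ can be prescribed arbitrarily modulo $(z-1)^k$. Moreover, $(z-1)^k\in W_0$ and $M\ge k$. Hence $W_0$ surjects onto the $k$-jets at $Q$. This gives the codimension, and shows that a general element of $W_k$ has an ordinary $k$-fold point.

For any $f$ of degree at most $Np$, choose $P_f\in W_0$ with
\[
f_0=f,\qquad P_f\equiv f(z)(1-w)^M\pmod{(z-1)^k}.
\]
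Then $P_f\in W_k$. The elements $(z-1)^k$ and $P_1$ have no common zero in $\TT$ other than $Q$. By Bertini's theorem, the general curve is smooth away from $Q$.

Choose $P'\in W_k$ with leading form $(w-1)^k$ at $Q$. The functions $X=w^Mz^{-s}$ and $Y=P'/(z-1)^k$ are ratios of elements of $W_k$. As we approach $Q$ along the line $w-1=t(z-1)$, they tend to $1$ and $t^k$. An irreducible algebraic relation between them would therefore be $X=1$, which is false. So the linear system has two-dimensional image, and its general member is irreducible, again by Bertini.

Now let $\deg f=Np$ and $f(0)f(1)\ne0$, and consider
\begin{equation}\label{eq:pencil}
P_f+c\,w^Mz^{-s}(z-1)^{Nq}\in W_k .
\end{equation}
Its left side polynomial is $f$. On each of the other three sides we obtain a pencil in $c$ without base points. For the right side this holds because $f_M(1)\ne0$. For the bottom and top sides it holds because the left corner coefficients are non-zero. So for general $c$ these three side polynomials have full degree and simple roots, and the right one does not vanish at $1$ or at a root of $f$. Taking $f$ with simple roots completes the proof of admissibility.

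Consider the monodromy group of the points at infinity over the admissible locus. Restriction to the left side is a linear surjection, so this group maps onto the symmetric group of $E_+$. Take \eqref{eq:pencil} with $f$ having one double root and otherwise simple roots. A small loop near this polynomial transposes two points of $E_+$ and fixes all other points at infinity. Its conjugates generate all permutations of $E_+$ that fix the other sides. This proves the last claim.
\end{proof}

It follows that every component of $\Sp_k$ has dimension
\begin{equation}\label{eq:dimS}
\dim\Sp_0-\frac{k(k+1)}2-\frac{k(k-1)}2=n(p+q)+1-k^2 .
\end{equation}
Apply Proposition \ref{pro:inverse}(5) to the $k$ points $Q_a\in\Gamma$ over $Q$. All $\chi^\lambda$ equal $1$ at these points, so the polyhedron is closed. The corank of $\D$ at $Q$ is at most the multiplicity $k$. Hence the coordinates of $V$ form a basis of the periodic solutions of $\D\psi=0$.

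\begin{lemma}\label{lem:rows}
The closed polyhedron given by general data in $\Sp_k$ is regular.
\end{lemma}

\begin{proof}
Condition (R1) follows from admissibility and Lemma \ref{lem:newton}. For (R2), fix $j$. By Lemma \ref{lem:curves}, it is enough to find one labelling of $E_+$ for which $V_{0,j},\dots,V_{k-1,j}$ are independent.

For $0\le i<k$ put $H_i=H(0,-i,j,-j-(p-q)i)$. This space has dimension $ip+1$ and does not depend on the labelling of $E_+$. The section $\psi_{i,j}$ spans the subspace of $H_i$ vanishing on $E_{+,0}+\dots+E_{+,i-1}$. By \eqref{eq:RR}, $\dim\ev(H_i)=\min(k,ip+1)\ge i+1$. So $\C^k$ has a basis $\xi_0,\dots,\xi_{k-1}$ with $\xi_i\in\ev(H_i)$.

Choose $\Sigma_k\subset E_+$ with $kp$ points, and proceed downwards in $i=k-1,\dots,0$. Evaluation of $H_i$ at any $ip+1$ points of $\Sigma_{i+1}$ is bijective, by \eqref{eq:RR}. So $H_i$ is spanned by sections each of which vanishes on $ip$ points of $\Sigma_{i+1}$. The image of one of them lies outside the hyperplane spanned by the current vectors $\xi_l$, $l\ne i$. Replace $\xi_i$ by this image, and let $\Sigma_i\subset\Sigma_{i+1}$ be the corresponding $ip$ points.

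At the end, any labelling with $E_{+,i}=\Sigma_{i+1}\setminus\Sigma_i$ for $i<k$ has $V_{i,j}$ proportional to $\xi_i$.
\end{proof}

\subsection{Irreducibility}
Let $\mathcal N$ be the variety of pairs $(\D,V)$ in which $V$ is a periodic lift of a regular closed polyhedron and $\D$ is a proper operator with $\D V=0$. It is non-empty by Lemma \ref{lem:rows}. It is open in a variety defined by $nk$ equations in $n(p+q+2)+nk$ variables. Therefore
\begin{equation}\label{eq:lower}
\text{every component of $\mathcal N$ has dimension at least }n(p+q+2).
\end{equation}
We compare $\mathcal N$ with a variety on which the closing conditions are linear.

\begin{lemma}\label{lem:Y}
There are an irreducible variety $\mathcal Y$ of dimension $n(p+q)+M$ and a morphism $\pi:\mathcal N\to\mathcal Y$ with the following property. Two pairs with the same image have the same $L$, the same column $V_0$, and the same roots of $\det B_i$ for each $i$.
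\end{lemma}

\begin{proof}
Let $(\D,V)\in\mathcal N$, and let $\zeta$ be a root of $\det B_l$. By (R1), $K_i(z)$ is holomorphic and invertible at $\zeta$ for $i\le l$. The matrix $K_{l+1}$ has a simple pole there, with residue of rank one. For $l<i\le N$, the matrix $K_i$ is $K_{l+1}$ multiplied on the left by a matrix holomorphic at $\zeta$. So all rows of all the residues at $\zeta$ are multiples of one non-zero covector. We write this covector as a polynomial $\eta_\zeta(y)$ of degree less than $M$, defined up to scale.

For $0\le j<M$, let $R_j$ be the space of rational functions
\[
f(y)=(\text{Laurent polynomial})+\sum_\zeta c_\zeta\frac{\eta_\zeta(y)}{y^M-\zeta}
\]
such that $f=O(y^j)$ at $0$ and $f=O(y^{j+r})$ at $\infty$. The $Nq$ constants $c_\zeta$ are arbitrary. The two growth conditions then fix exactly the coefficients of the Laurent polynomial outside $[j,j+r]$. Hence
\[
\dim R_j=Nq+r+1=Np+1 .
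\]
Reduce $f$ modulo $y^M-1$, which is possible because $\zeta\ne1$, and then substitute $y^t\mapsto V_{0,t}$. This defines a linear map $\varepsilon:R_j\to\C^k$.

Encode the $j$-th row of $K_i$ by
\[
f_{i,j}(y)=\sum_{t=0}^{M-1}K_i(y^M)_{jt}\,y^t ,
\]
which is the $j$-th entry of $K_i$ applied to the sequence $(y^t)$. The description of the residues and the two expansions of $K_i$ show that $f_{i,j}\in R_j$ for $0\le i\le N$. Since $V_i=K_i(1)V_0$, we have $\varepsilon(f_{i,j})=V_{i,j}$. By (R2), the map $\varepsilon:R_j\to\C^k$ is thus onto. The polyhedron is closed, so
\begin{equation}\label{eq:close}
\varepsilon(f_{N,j})=V_{0,j-s},\qquad 0\le j<M .
\end{equation}

Now let $\mathcal Y_0$ parametrize the following data:
\begin{itemize}
\item $N$ disjoint $q$-element sets of numbers $\zeta\in\C\setminus\{0,1\}$;
\item a point $[\eta_\zeta]\in\PP^{M-1}$ for each $\zeta$;
\item an $M$-periodic sequence $V_0$ in $\C^k$.
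\end{itemize}
We impose the open condition that all the maps $\varepsilon:R_j\to\C^k$ are onto. Then $\mathcal Y_0$ is irreducible of dimension $NqM+Mk$. Let $\mathcal Y$ parametrize, in addition, functions $f_{N,j}\in R_j$ satisfying \eqref{eq:close}. It is an affine bundle of rank $M(Np+1-k)$ over $\mathcal Y_0$. So it is irreducible of dimension $n(p+q)+M$. The construction above defines $\pi$, and the $f_{N,j}$ determine $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}, parts (1) and (2)]
The zeros of $\det L(z)$ in $\C^*$ can be distributed among the $A_i$ in finitely many ways. Also, $\D$ and $V_0$ determine $V$. By Lemma \ref{lem:unique}, each fibre of $\pi$ therefore lies in finitely many orbits of a group of dimension $2n-M$. We have
\[
n(p+q+2)-(2n-M)=\dim\mathcal Y .
\]
So every irreducible constructible subset of $\mathcal N$ of dimension at least $n(p+q+2)$ dominates $\mathcal Y$. By \eqref{eq:lower}, this applies to every component of $\mathcal N$.

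Fix a component of $\Sp_k$. By Lemma \ref{lem:curves}, it has a dense open subset $\Sp^\circ$ that is closed under relabelling $E_+$ and on which Proposition \ref{pro:inverse} and Lemma \ref{lem:rows} hold. Let $\mathcal N^\circ\subset\mathcal N$ consist of the pairs obtained from $\Sp^\circ$, in any gauge and with any basis of periodic solutions. This set is irreducible. A gauge transformation fixing such an operator preserves the line spanned by its Baker function, so it is constant. By \eqref{eq:dimS} and Proposition \ref{pro:inverse}(2),
\[
\dim\mathcal N^\circ=\dim\Sp^\circ+(2n-1)+k^2=n(p+q+2).
\]
Hence $\pi(\mathcal N^\circ)$ contains a dense open subset of $\mathcal Y$.

We claim that $\mathcal N^\circ$ is a union of fibres of $\pi$. Suppose $(\D',V')$ has the same image as $(\D,V)\in\mathcal N^\circ$. The two operators have the same $L$, so the roots of all the $\det A_i'$ together are the values of $z$ on $E_+$. Relabel $E_+$ in the data of $\D$ so that $E_{+,i}$ corresponds to the roots of $\det A_i'$. The column $\psi_0$ does not depend on the labelling of $E_+$, so $L$ is unchanged. By Proposition \ref{pro:inverse}(3) and Lemma \ref{lem:unique}, the resulting operator is gauge equivalent to $\D'$. The coordinates of $V'$ are $k$ independent periodic solutions, hence a basis. Thus $(\D',V')\in\mathcal N^\circ$.

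Every component of $\mathcal N$ dominates $\mathcal Y$, so the claim shows that $\mathcal N^\circ$ is dense in $\mathcal N$. Therefore $\mathcal N$ and $\mathcal C$ are irreducible, and every component of $\Sp_k$ dominates $\mathcal C$. By Proposition \ref{pro:inverse}(2), the map $\Sp_k\dashrightarrow\mathcal C$ is injective on a dense open set. So $\Sp_k$ is irreducible and birational to $\mathcal C$.

The dimension is given by \eqref{eq:dimS}, and the genus is $g_k=g-\frac12d(d+1)$. The map $\Phi$ acts by \eqref{eq:shift}, so $\Phi^m$ is a translation as in Theorem \ref{thm:A}.
\end{proof}

\subsection{An invariant Poisson bracket}
Let $s=0$. The translation \eqref{eq:shift} involves only $E_+$ and $E_\infty$. This leaves us free to move the pole of $\d\log w\wedge\d\log z$ from the line $z=0$ to the line $z=1$ through the multiple point. We put
\[
\sigma=\frac{\d w}{w}\wedge\frac{\d z}{z-1}.
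\]

\begin{proof}[Proof of Theorem \ref{thm:C}, part (3)]
Consider the polynomials $U$ supported in the interior of $n\Delta$ with multiplicity at least $k-1$ at $Q$. For admissible $P$, the differentials $U\,\d z/(wzP_w)$ are holomorphic on $\Gamma$. The space of such $U$ has dimension at least $g-k(k-1)/2=g_k$, so they give all holomorphic differentials. Fix a basis $U_1,\dots,U_{g_k}$ of this space.

Since $s=0$, the bottom side of the polygon consists of the monomials $w^az^0$. Hence the polynomials $(1-z^{-1})U_l$ lie in $W_k$. They have no terms on the left, right or top side. Let $\mathcal U$ be their span. The projection $\Sp_k\dashrightarrow\PP(W_k/\mathcal U)$ is $\Phi$-invariant. Its fibres have dimension $2g_k$ and lie over the affine families
\[
P_I=P+\sum_lI_l(1-z^{-1})U_l .
\]
On such a fibre, write the divisor of $\psi_{0,0}$ as $\gamma_1+\dots+\gamma_{g_k}$ and define
\[
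\Omega=\sum_a\gamma_a^*\sigma .
\]
This is a closed rational two-form that depends rationally on the fibre. We compute it in local coordinates.

On the total space of the curves $P_I=0$ we have
\[
P_w\,\d w+P_z\,\d z+\sum_l(1-z^{-1})U_l\,\d I_l=0,
\]
where $P_w$ and $P_z$ are the derivatives of $P_I$. Therefore
\begin{equation}\label{eq:sigma}
\sigma=\sum_l\omega_l\wedge\d I_l,\qquad \omega_l=\frac{U_l\,\d z}{wzP_w}.
\end{equation}

A point of $E_+$ or $E_\infty$ gives a local section $e(I)$ of this family. Near it choose monomial coordinates $(t,\tau)$ in which the boundary is $t=0$. The side polynomial does not depend on $I$, so the curves have the form $\log\tau=\mathrm{const}+t\,h(t,I)$ with $h$ holomorphic. Hence $\sigma=\pm\frac{z}{z-1}\,\d t\wedge\d h$. The factor $z/(z-1)$ is holomorphic there by admissibility. So $\sigma$ is holomorphic near $e$, and $e^*\sigma=0$.

Fix one such section $o$ and put $\varphi_l=\int_o\omega_l$. By \eqref{eq:sigma}, in the coordinates $(z,I)$ the form $\sigma-\sum_l\d\varphi_l\wedge\d I_l$ contains only terms $\d I_l\wedge\d I_{l'}$. It is closed, so its coefficients are constant along each curve. Its restriction to $o$ vanishes, so it is zero. Thus, for every branch of the integrals,
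\begin{equation}\label{eq:phi}
\sigma=\sum_l\d\varphi_l\wedge\d I_l,\qquad \sum_l\d\big(\varphi_l(e)\big)\wedge\d I_l=0\quad\text{for }e\in E_+\cup E_\infty .
\end{equation}

It follows that
\[
\Omega=\sum_l\d\vartheta_l\wedge\d I_l,\qquad \vartheta_l=\sum_a\varphi_l(\gamma_a).
\]
By Jacobi inversion, $(I,\vartheta)$ are local coordinates. So $\Omega$ is symplectic and the Jacobians are Lagrangian. By \eqref{eq:shift} and Abel's theorem, $\Phi$ fixes $I$ and adds to $\vartheta$ an integer combination of vectors $\varphi(e)$ with $e\in E_+\cup E_\infty$. By \eqref{eq:phi}, it preserves $\Omega$.

Inverting $\Omega$ on the fibres gives an invariant rational Poisson bracket of rank $2g_k$ on $\Sp_k$, and hence on $\mathcal C$. The functions on $\PP W_k$ are first integrals in involution, and $\dim\PP W_k=\dim\mathcal C-g_k$.
\end{proof}

\begin{remark}\label{rem:real}
All the constructions commute with complex conjugation. Real twisted polyhedra are Zariski dense in $\mathcal P$. Indeed, real operators are dense, and the spectral curve of a general one has the real point $E_{0,0}$, so its real points are dense in it.

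For $p=q=1$ and $s=0$, real polyhedra are also Zariski dense in $\mathcal C$. To see this, take the product of $k$ general real curves of bidegree $(1,1)$ through $Q$, $M-k$ real lines $w=\mathrm{const}$ and $N-k$ real lines $z=\mathrm{const}$. Every nearby real $P\in W_k$ has only real points at infinity. A general real $\F$ then gives a real operator and a real polyhedron.

So in these cases the theorems hold in $\mathbb{RP}^d$. A general real orbit is quasi-periodic, since $\Phi^m$ acts by a translation of the compact group of real points of the Jacobian.
\end{remark}

\section{Conclusion and discussions}\label{sec:con}

We have shown that the pentagram-type maps on twisted polyhedra are integrable in both the Liouville and the algebro-geometric sense, which answers the question of \cite{Izo} for monodromies given by commuting matrices. The linearization extends to regular closed polyhedra, and for rectangular periods so does Liouville integrability.

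Three cases are not covered. First, commuting projective transformations may lift to matrices that commute only up to a root of unity. The operator is then periodic only up to a magnetic translation. Second, for $s\ne0$ we linearize the map on closed polyhedra but do not construct an invariant bracket. Third, the space of all closed polyhedra may have further components on which (R1) or (R2) fails identically, and we make no claim about them.

\begin{thebibliography}{99}
\bibitem{AGPR} N. Affolter, M. Glick, P. Pylyavskyy, S. Ramassamy, \emph{Vector-relation configurations and plabic graphs}, arXiv:1908.06959.
\bibitem{BGMS} M. Bershtein, P. Gavrylenko, A. Marshakov, M. Semenyakin, \emph{Cluster reductions, mutations, and $q$-Painlev\'e equations}, arXiv:2411.00325.
\bibitem{Dol} A. Doliwa, \emph{Geometric discretisation of the Toda system}, Phys. Lett. A 234 (1997).
\bibitem{DM} R. Donagi, E. Markman, \emph{Spectral curves, algebraically completely integrable Hamiltonian systems, and moduli of bundles}, arXiv:alg-geom/9507017.
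\bibitem{Fock} V. V. Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.
\bibitem{FM} V. V. Fock, A. Marshakov, \emph{Loop groups, clusters, dimers and integrable systems}, in: Geometry and Quantization of Moduli Spaces, Springer, 2016.
\bibitem{GGK} T. George, A. Goncharov, R. Kenyon, \emph{The inverse spectral map for dimers}, arXiv:2207.10146.
\bibitem{GK} A. B. Goncharov, R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem{Hur} J. Hurtubise, \emph{Integrable systems and algebraic surfaces}, Duke Math. J. 83 (1996).
\bibitem{Izo} A. Izosimov, \emph{Pentagram maps and refactorization in Poisson--Lie groups}, Adv. Math. 404 (2022); arXiv:1803.00726.
\bibitem{IP} A. Izosimov, P. Pylyavskyy, \emph{The dimer model and dynamical incidence geometry}, arXiv:2512.15499.
\bibitem{KS} B. Khesin, F. Soloviev, \emph{Integrability of higher pentagram maps}, Math. Ann. 357 (2013).
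\bibitem{Kh} A. G. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978).
\bibitem{Kr} I. M. Krichever, \emph{Two-dimensional periodic difference operators and algebraic geometry}, Soviet Math. Dokl. 32 (1985).
\bibitem{OP} A. A. Oblomkov, A. V. Penskoi, \emph{Laplace transformations and spectral theory of two-dimensional semi-discrete and discrete hyperbolic Schr\"odinger operators}, arXiv:math-ph/0311036.
\bibitem{OST1} V. Ovsienko, R. Schwartz, S. Tabachnikov, \emph{The pentagram map: a discrete integrable system}, Comm. Math. Phys. 299 (2010).
\bibitem{OST2} V. Ovsienko, R. Schwartz, S. Tabachnikov, \emph{Liouville--Arnold integrability of the pentagram map on closed polygons}, Duke Math. J. 162 (2013).
\bibitem{Sch} R. Schwartz, \emph{The pentagram map}, Experiment. Math. 1 (1992).
\bibitem{Sol} F. Soloviev, \emph{Integrability of the pentagram map}, Duke Math. J. 162 (2013).
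\bibitem{W} B. Wang, \emph{Integrable pentagram-type maps on polyhedra via partial difference operators}, arXiv:2606.26526.
\end{thebibliography}

\end{document}
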